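\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\begin{document}

\begin{center}
{\Large\bf Black Hole's Global Hair to All Orders in $B/N$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
{\small
Dvali and Gomez argued that a black hole with $B$ units of a conserved global charge carries hair of strength $B/N$, where $N\sim M^2/M_P^2$. Their estimate rests on the graviton condensate picture and covers massless charge carriers with $B\ll N$. We determine the hair at finite $B/N$ and for carriers of any mass, without a microscopic model. We assume charge conservation, the absence of highly charged Planckian remnants, and that Hawking's emission statistics holds on average over all black holes of a given mass. These assumptions fix the entropy of the charged black holes and the spectrum radiated by almost all of their microstates. For massless carriers $\dot B/\dot N=B/N$, with unit coefficient and no corrections in powers of $B/N$. For heavy carriers of mass $m$ the entropy is $4\pi G_N(M^2-m^2B^2)$, and the charge is released below the critical mass $mB$, far above $\sqrt B\,M_P$. Without the statistical assumption, we prove that this hair is the weakest that charge conservation permits, as measured by relative entropy, and that the bound is attained.}
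\end{abstract}

\thispagestyle{empty}
\clearpage

A classical black hole keeps no exterior trace of the global charge that fell into it \cite{no-hair}, and its Hawking radiation treats particles and antiparticles alike \cite{hawking}. These two facts underlie the folk theorem that gravity admits no continuous global symmetry \cite{bs}. If such a symmetry is nevertheless exact, the radiation must know about the charge, and one would like to calculate how.

Dvali and Gomez \cite{dg} addressed this question in their portrait of a black hole as a leaky condensate of $N$ gravitons \cite{portrait}. Counting the scatterings that can eject one of $B$ massless ``baryons'', they estimated, for $B\ll N$,
\begin{equation}
\frac{\dot B}{\dot N}=\frac BN\,\big(1+{\cal O}(B/N)\big)\,.
\label{DG}
\end{equation}
They expected the charge to catch up with $N$ at a critical mass $M_c\sim\sqrt B\,M_P$, where the black hole might stabilize. They left that regime open, and did not include a baryon mass.

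K\"uhnel and Sandstad \cite{ks} combined the same leading-order law with a postulated transition at nuclear density. Later proposals include classical skyrmion hair \cite{skyrme} and stabilization by memory burden \cite{burden}. Evaporation with a conserved charge has also been studied in qubit and lattice models \cite{qubits,wang} and in two-dimensional gravity \cite{dkm}, where the number of states of each charge is supplied by the model. Milekhin and Tajdini \cite{mt} used the charge fluctuations of Hawking radiation to bound its entropy from below.

We shall show that those fluctuations determine both the number of charged states and their hair, provided that Hawking's calculation correctly describes the average black hole. The tools are standard ones of probability theory: exchangeability, and the equivalence between conditioning on a rare event and exponential reweighting \cite{dz,conditioning}. To our knowledge, the resulting depletion law, entropy formula and optimal bound are new. We set $\hbar=c=1$.

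Consider an observer, Alice, who records the evaporation of a Schwarzschild black hole of initial mass $M$. She stops at a mass $M_0$, a fixed multiple of $M_P$. When the mass is $M'$ we call
\begin{equation}
n=4\pi G_N\,(M'^2-M_0^2)
\end{equation}
the level. Its initial value $N$ is, to leading order, the Bekenstein--Hawking entropy, and $4\pi$ times the occupation number of \cite{dg}. We write $s=n/N$. The large-$N$ limit is taken at fixed initial radius $R$ and fixed particle masses, as in \cite{dg}, but we shall also keep $B/N$ fixed.

Alice's record is a sequence of steps $\xi_1,\xi_2,\dots$. A step carries away an integer charge $q$ and lowers the level by $x>0$. Up to back-reaction, $x$ is its energy divided by the current Hawking temperature $T=1/8\pi G_NM'$. A step can be a single quantum, if Bose and Fermi correlations are neglected. For fermionic baryons it can also be the content of the next non-empty time slot in Hawking's wave-packet basis, which retains these correlations. In either case $\xi$ includes the waiting time, in units of the current radius.

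The semi-classical calculation \cite{hawking,page76} provides a probability law $K_s$ for a step, with averages $\langle\cdot\rangle_s$. It depends on $s$ only through the ratios of particle masses to $T$. We need the following properties.

\medskip\noindent
{\bf (K)} The law $K_s$ is weakly continuous in $s\in[0,1]$ and symmetric under $q\to-q$, with $K_s(q\ne0)>0$. There is an $a>0$ such that $\sup_s\langle e^{\theta q+ax}\rangle_s<\infty$ for every real $\theta$.
\medskip

The {\it Hawking cascade} starts at $n_0=N$, draws $\xi_k$ from $K_{s_{k-1}}$ with $s_{k-1}=n_{k-1}/N$, sets $n_k=n_{k-1}-x_k$, and stops once $n_k\le0$. We denote its probabilities and averages by $P_H$ and $E_H$. The total recorded charge is $Q=\sum_kq_k$.

The cascade is only a reference. About the true quantum theory we assume the following.

\medskip\noindent
{\bf (C)} The black holes in a narrow mass window at $M$ span a Hilbert space of finite dimension $D$, which splits into sectors of charge $B$ and dimension $D_B$. In the sector $B$, Alice finds $|Q-B|\le B_0$ with certainty, where $B_0=o(N)$.
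\medskip

This says that the charge is conserved and that the Planckian leftover cannot hold a macroscopic amount of it. If every unit of charge costs an energy of at least $m>0$, the second part is automatic, since $B_0\le M_0/m={\cal O}(\sqrt N)$.

Let $P_B$ be the law of the record for the maximally mixed state of the sector $B$. For the maximally mixed state of all the black holes, which we call the ensemble, linearity gives
\begin{equation}
P=\sum_B\frac{D_B}{D}\,P_B\,.
\label{mixture}
\end{equation}
Hawking's calculation contains no parameter $B$. It is therefore natural to read it as a statement about $P$, and not about each $P_B$.

It is easy to see why this reading forces hair. Suppose that in the ensemble the first charge $q_1$ is uncorrelated with the remaining charge $B-q_1$, as it is semi-classically. Then $\langle q_1B\rangle=\langle q_1^2\rangle$. If $h(B)$ is the mean of $q_1$ in the sector $B$, the left-hand side equals $\langle h(B)B\rangle$, and so
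\begin{equation}
\langle h^2\rangle\ \ge\ \frac{\langle q_1^2\rangle^2}{\langle B^2\rangle}\,.
\end{equation}
For massless baryons the emitted charge performs a random walk, with $\langle B^2\rangle\sim N$. The bound is then the mean square of a hair of strength $B/N$.

Let us make this precise, beginning with massless particles, for which $K_s=K$ does not depend on $s$. Here a statement at finite $N$ is possible if the ensemble follows Hawking's law exactly until the end stage.

\medskip\noindent
{\bf Result 1.} {\it Suppose that in the ensemble the probability of emitting $\xi_1,\dots,\xi_k$ and ending with a leftover of level $n_e=N-\sum x_j$ and charge $B_e=B-\sum q_j$ has the form
\begin{equation}
K(\xi_1)\cdots K(\xi_k)\,w(n_e,B_e)\,,
\label{product}
\end{equation}
where $w$ is any function supported on $0\le n_e\le n_*<N$ and $|B_e|\le B_0$. Then, in every non-empty sector $B$,
\begin{equation}
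\left|\frac{\langle q_1\rangle_B}{\langle x_1\rangle_B}-\frac BN\right|\ \le\ \frac{B_0+n_*|B|/N}{N-n_*}\,.
\label{exact}
\end{equation}}

The form (\ref{product}) covers, for instance, any cascade with bounded steps, if the last step is counted as part of the leftover.

To prove (\ref{exact}), note that $P_B$ is $P$ conditioned on the total charge. Condition further on $k$, $n_e$ and $B_e$. The weight (\ref{product}) and all these conditions are invariant under permutations of the steps. The conditional means of $q_1$ and $x_1$ are therefore $(B-B_e)/k$ and $(N-n_e)/k$. Averaging, we find
\begin{equation}
N\langle q_1\rangle_B-B\langle x_1\rangle_B=\Big\langle\frac{Bn_e-NB_e}{k}\Big\rangle_B\,,
\qquad
\langle x_1\rangle_B\ge(N-n_*)\Big\langle\frac1k\Big\rangle_B\,.
\end{equation}
Dividing the first relation by $N\langle x_1\rangle_B$ gives (\ref{exact}).

The ratio in (\ref{exact}) is $\dot B/\dot N$. Thus (\ref{DG}) holds with coefficient one, whatever the greybody factors and the number of species, and its only corrections come from the end point. If the black hole disappears neutral at level zero, so that $n_*=B_0=0$, the law is exact even for a single unit of charge.

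We now allow arbitrary masses and ask for the whole spectrum. We also replace the exact form (\ref{product}) by a hypothesis of only logarithmic accuracy. By a {\it macroscopic observable} we mean
\begin{equation}
F=\frac1N\sum_kf(s_{k-1},\xi_k)\,,
\end{equation}
where $f$ is continuous and $\sup_s\langle e^{t|f|}\rangle_s<\infty$ for some $t>0$. Examples are the charge, the time elapsed, and the number of quanta of a given species and energy, each within a smoothly delimited range of masses.

\medskip\noindent
{\bf (H)} There is a constant $0<c\le1$ such that, for events $A$ concerning the values of $Q$ and of a macroscopic observable,
\begin{equation}
P(A)\le e^{o(N)}\big[P_H(A)+e^{-cN}\big]\,,\qquad
P_H(A)\le e^{o(N)}\big[P(A)+e^{-cN}\big]\,.
\end{equation}

The prefactor leaves room for a small relative correction in each of the ${\cal O}(N)$ steps. The additive term leaves room for non-perturbative effects. We shall check below that (C) and (H) can hold together with $c=1$.

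The answer is expressed through the function $\lambda(s,\theta)$ defined by
\begin{equation}
\big\langle e^{\theta q-\lambda x}\big\rangle_s=1\,.
\label{lambda}
\end{equation}
The left-hand side decreases strictly to zero with $\lambda$, and equals $\langle\cosh\theta q\rangle_s\ge1$ at $\lambda=0$. There is thus a unique root, and it is non-negative. It defines a new probability law for the steps,
\begin{equation}
K_{s,\theta}(d\xi)=e^{\theta q-\lambda(s,\theta)x}\,K_s(d\xi)\,,
\label{tilt}
\end{equation}
with averages $\langle\cdot\rangle_{s,\theta}$. Differentiating (\ref{lambda}) gives
\begin{equation}
\partial_\theta\lambda=\frac{\langle q\rangle_{s,\theta}}{\langle x\rangle_{s,\theta}}\,,\qquad
\partial^2_\theta\lambda=\frac{\langle(q-x\,\partial_\theta\lambda)^2\rangle_{s,\theta}}{\langle x\rangle_{s,\theta}}>0\,.
\end{equation}
We set
\begin{equation}
\Psi(\theta)=\int_0^1\lambda(s,\theta)\,ds\,,\qquad b=\Psi'(\theta)\,,\qquad I(b)=\theta b-\Psi(\theta)\,.
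\label{legendre}
\end{equation}
Since $\Psi$ is strictly convex, $b$ determines $\theta$, and $I$ is the Legendre transform of $\Psi$. Finally, let
\begin{equation}
F_\theta=\int_0^1\frac{\langle f\rangle_{s,\theta}}{\langle x\rangle_{s,\theta}}\,ds\,.
\end{equation}
This is the value of $F$ for a black hole that radiates according to (\ref{tilt}) at every level.

\medskip\noindent
{\bf Result 2.} {\it Assume (K), (C) and (H). Let $b=\Psi'(\theta)$ satisfy $I(b)<c$. Let $W$ be the span of the sectors with $|B/N-b|\le\delta$, let $D_W$ be its dimension, and let $P_W$ be the law of the record for its maximally mixed state. Then
\begin{equation}
-I(b)-o(1)\ \le\ \frac1N\ln\frac{D_W}{D}\ \le\ -I(b)+2\delta|\theta|+o(1)\,.
\label{count}
\end{equation}
Moreover, for every macroscopic observable $F$ and every $\epsilon>0$ there is a $\gamma>0$ such that, for all small enough $\delta$ and then all large enough $N$,
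\begin{equation}
P_W\big(|F-F_\theta|>\epsilon\big)\le e^{-\gamma N}\,.
\label{typical}
\end{equation}}

The main step of the proof concerns the Hawking cascade alone. Put $g=\theta q+tf$ and $Y=\sum_kg_k=\theta Q+tNF$. We claim that, for fixed $\theta$ and small $|t|$,
\begin{equation}
\Psi(\theta,t)\equiv\lim_{N\to\infty}\frac1N\ln E_H\,e^{Y}=\int_0^1\lambda_t(s)\,ds\,,
\qquad\text{where}\quad\big\langle e^{g-\lambda_t(s)x}\big\rangle_s=1\,.
\label{gen}
\end{equation}

Let us first check that $\lambda_t$ is well defined. By (K) and the Cauchy--Schwarz inequality there are $\alpha>0$ and $C$ with $\langle e^{g+2\alpha x}\rangle_s\le C$, for all $s$, all nearby $\theta$ and all small $|t|$. Hence $\langle e^{g-\lambda x}\rangle_s$ is smooth in $(\theta,t,\lambda)$ for $\lambda>-2\alpha$, and it and its derivatives are continuous in $s$. At $t=0$ and $\lambda=-\alpha$ it is at least $\langle e^{\alpha x}\rangle_s>1$. By compactness it still exceeds one for small $|t|$. So a unique root $\lambda_t(s)>-\alpha$ exists. It is continuous in $s$ and smooth in $t$, with $\partial_t\lambda_t=\langle f\rangle_{s,\theta}/\langle x\rangle_{s,\theta}$ at $t=0$. Once (\ref{gen}) is established we shall therefore have
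\begin{equation}
\Psi(\theta,t)=\Psi(\theta)+tF_\theta+{\cal O}(t^2)\,.
\label{expand}
\end{equation}

Both the Hawking cascade and the cascade with step law $e^{g-\lambda_tx}K_s$ stop after ${\cal O}(N)$ steps on average. Indeed, in both of them the mean of $\min(x,1)$ is bounded below uniformly in $s$, while $\sum_k\min(x_k,1)\le N+1$.

For the upper bound in (\ref{gen}), define $\Lambda(n)=\int_0^n\lambda_t(n'/N)\,dn'$. Fix $\epsilon>0$ and put
\[
3\kappa=1-\max_s\big\langle e^{g-(\lambda_t(s)+\epsilon)x}\big\rangle_s>0\,.
\]
For large $N$, all $0<n\le N$ and $s=n/N$, we have
\begin{equation}
\big\langle e^{g+\Lambda(n-x)-\Lambda(n)-\epsilon x}\,{\bf 1}_{x<n}\big\rangle_s\le1-\kappa\,,
\qquad
\big\langle e^{g}\,{\bf 1}_{x\ge n}\big\rangle_s\le C\,e^{\Lambda(n)+\epsilon n}\,.
\label{onestep}
\end{equation}
To get the first inequality, split the average at $x=L$. Since $\lambda_t>-\alpha$, the part $x>L$ is at most $Ce^{-\alpha L}$, which is less than $\kappa$ for a fixed large $L$. For $x\le L$, uniform continuity gives $\Lambda(n)-\Lambda(n-x)=\lambda_t(s)x+o(1)$, so this part is at most $1-3\kappa+o(1)$. In the second inequality the left-hand side is at most $Ce^{-2\alpha n}$, while $\Lambda(n)\ge-\alpha n$.

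Now let $U(n)=(C/\kappa)\,e^{\Lambda(n)+\epsilon n}$ for $n>0$, and $U(n)=1$ for $n\le0$. Adding the two contributions in (\ref{onestep}) gives $\langle e^gU(n-x)\rangle_s\le U(n)$. Iterating this along the cascade and using Fatou's lemma, we obtain $E_H\,e^Y\le U(N)$. As $\epsilon$ was arbitrary, the upper bound follows.

For the lower bound, let $\tilde E$ be the average in the cascade with step law $e^{g-\lambda_tx}K_s$. Changing the measure and using Jensen's inequality,
\begin{equation}
E_H\,e^Y=\tilde E\exp\sum_k\lambda_t(s_{k-1})\,x_k\ \ge\ \exp\Big(\tilde E\sum_k\lambda_t(s_{k-1})\,x_k\Big)\,.
\end{equation}
The sum is a Riemann sum for $\Lambda(N)$. Steps with $x\le\sqrt N$ produce a total error $o(N)$, including the possible overshoot below $n=0$. A longer step produces an error of at most $2x\max|\lambda_t|$. The modified step law has mean of $e^{\alpha x}$ at most $C$, and there are ${\cal O}(N)$ steps on average, so the mean error from long steps tends to zero. This completes the proof of (\ref{gen}).

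We can now finish the proof of Result 2. Consider the events
\[
A_-=\{|Q/N-b|<\delta/2\}\,,\qquad A_+=\{|Q/N-b|\le2\delta\}\,.
\]
By (C), for large $N$ only states in $W$ can produce $A_-$, and they always produce $A_+$. Hence (\ref{mixture}) gives, for any event $A$,
\begin{equation}
P(A_-)\le\frac{D_W}{D}\,,\qquad \frac{D_W}{D}\,P_W(A)\le P(A_+\cap A)\,.
\label{sandwich}
\end{equation}
The G\"artner--Ellis theorem (\cite{dz}, Theorem 2.3.6) states that if $N^{-1}\ln E\,e^{\theta Q}$ has a finite differentiable limit for all real $\theta$, then $Q/N$ obeys the large deviation principle with the Legendre transform of that limit as its rate. By (\ref{gen}) at $t=0$, it gives
\begin{equation}
P_H(A_-)\ge e^{-NI(b)-o(N)}\,.
\label{lower}
\end{equation}
On $A_+$ we have $\theta Q\ge N(\theta b-2\delta|\theta|)$, so Markov's inequality gives
\[
P_H(A_+)\le e^{-N[I(b)-2\delta|\theta|-o(1)]}\,.
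\]
Since $I(b)<c$, hypothesis (H) transfers both estimates to $P$. Then (\ref{sandwich}), with $A$ the sure event, proves (\ref{count}).

Next apply Markov's inequality to $e^Y$, with $t$ of the same sign as $F-F_\theta$. By (\ref{expand}), for some constant $C'$,
\begin{equation}
P_H\big(A_+\cap\{|F-F_\theta|>\epsilon\}\big)\le
\exp\Big(-N\big[I(b)-2\delta|\theta|+|t|\epsilon-C't^2-o(1)\big]\Big)\,.
\end{equation}
Choose $t$ so that $\sigma=|t|\epsilon-C't^2>0$, and take $2\delta|\theta|\le\sigma/2$. Using (H), (\ref{sandwich}) and (\ref{count}), we obtain (\ref{typical}) for any $\gamma<\min(\sigma/2,\,c-I(b))$. This proves Result 2.

Although (\ref{typical}) refers to a mixed state, it constrains individual microstates, with no assumption of scrambling. The probability of a deviation is the expectation value of a positive operator on $W$, whose normalized trace is at most $e^{-\gamma N}$. At most a fraction $e^{-\gamma N/2}$ of its eigenvalues can exceed $e^{-\gamma N/2}$. Every state in the span of the other eigenvectors therefore has $|F-F_\theta|\le\epsilon$, except with probability $e^{-\gamma N/2}$.

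The physical content of Result 2 is simple. In (\ref{tilt}) the Boltzmann factor $e^{-\omega/T}$ is replaced by $e^{-(\omega-\mu q)/T_{\rm eff}}$, with
\begin{equation}
T_{\rm eff}=\frac{T}{1+\lambda(s,\theta)}\,,\qquad \frac{\mu}{T_{\rm eff}}=\theta\,.
\end{equation}
The black hole becomes colder and acquires a chemical potential, and the ratio $\mu/T_{\rm eff}$ stays constant throughout the evaporation. If $\ln D=N+o(N)$, then letting $\delta\to0$ in (\ref{count}) gives the entropy
\begin{equation}
S(M,B)=N\big[1-I(B/N)\big]+o(N)\,.
\label{entropy}
\end{equation}
By (\ref{legendre}), its leading term obeys the first law $dM=T_{\rm eff}\,dS+\mu\,dB$.

To follow the charge, take $f$ to be $q$ times a continuous cutoff in $s$. The error in sharpening the cutoff is controlled by the observable $f=|q|$ in a thin layer. The charge left at level $n=sN$ is then, up to $o(N)$,
\begin{equation}
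B(s)=N\int_0^s\partial_\theta\lambda(s',\theta)\,ds'\,,\qquad\text{that is,}\qquad
\frac{dB}{dn}=\partial_\theta\lambda(s,\theta)\,.
\label{law}
\end{equation}
This is the depletion law to all orders in $B/N$. For small charge, (\ref{lambda}) gives $\lambda=\frac12v(s)\theta^2+{\cal O}(\theta^4)$, with $v(s)=\langle q^2\rangle_s/\langle x\rangle_s$. The initial rate is thus
\begin{equation}
\frac{\dot B}{\dot N}=\frac BN\;\frac{v(1)}{\int_0^1v(s)\,ds}\,\Big(1+{\cal O}(B^2/N^2)\Big)\,.
\end{equation}
The coefficient of the hair is the present charge noise of the Hawking flux, divided by its average over the remaining evaporation.

For massless particles $\lambda$ does not depend on $s$, and (\ref{law}) says that $B/n$ is a constant of the motion. The charge never catches up with the level. Nor does the black hole stabilize: the lifetime in units of $NR$ is a macroscopic observable, and by (\ref{typical}) it has a finite limit. The scale $\sqrt B\,M_P$ does appear, but with another meaning. For $c=1$ the entropy (\ref{entropy}) vanishes at the value $b_*$ with $I(b_*)=1$, that is, at $M^2=B/4\pi G_Nb_*$. This is an edge of the spectrum, and an evaporating black hole stays at a fixed distance from it in $B/n$.

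Heavy baryons behave very differently. Let $z=8\pi G_NMm$ be the initial value of $m/T$, so that the current value is $\zeta=z\sqrt s$. We use four properties of the Hawking law as a function of $\zeta$. They express the rest energy, the Boltzmann factor with its power-law prefactors, and the presence of massless neutral quanta:
\begin{itemize}
\item[(i)] $x\ge\zeta|q|$;
\item[(ii)] for each $a<1$, $\langle e^{ax}\rangle$ stays bounded as $\zeta\to\infty$;
\item[(iii)] the probability of $q=1$ and $x\le\zeta+1$ is at least $e^{-\zeta(1+o(1))}$;
\item[(iv)] the probability of $x\ge1$ stays bounded away from zero.
\end{itemize}

\noindent
{\bf Result 3.} {\it Assume (i)--(iv), and let $z\to\infty$ after $N\to\infty$, with $y=mB/M\in(0,1)$ fixed. Then $I\to y^2$ and $\theta/z\to y$. If $y^2<c$, Result 2 and (\ref{entropy}) give, to leading order,
\begin{equation}
S=4\pi G_N\,(M^2-m^2B^2)\,,
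\label{heavyS}
\end{equation}
and, when the mass has dropped to $M'$,
\begin{equation}
B(M')=\min\Big(B,\frac{M'}{m}\Big)\,,\qquad
T_{\rm eff}=\frac{1}{8\pi G_N\max(M',mB)}\,.
\label{heavyB}
\end{equation}}

For the proof, set $\theta=\eta z$ with $\eta>0$ fixed, and write $u=\eta/\sqrt s=\theta/\zeta$. By (i), $\theta q\le ux$, so $0\le\lambda\le u$. We claim that, at each $s>0$,
\begin{equation}
\lambda(s,\eta z)\ \longrightarrow\ (u-1)_+\equiv\max(u-1,0)\,.
\label{heavylambda}
\end{equation}
Insert the trial value $(u-1)_++\epsilon$, with $0<\epsilon<1$, into the left-hand side of (\ref{lambda}). Charged steps contribute at most
\[
\big\langle e^{(1-\epsilon)x}\,{\bf 1}_{x\ge\zeta}\big\rangle\le e^{-\epsilon\zeta/2}\big\langle e^{(1-\epsilon/2)x}\big\rangle\,,
\]
which tends to zero by (ii). Neutral steps contribute at most $\langle e^{-\epsilon x}\rangle$, which by (iv) stays below one by a fixed amount. So the root is eventually smaller than this trial value. If $u>1$, insert instead $u-1-\epsilon>0$. The steps in (iii) alone contribute at least $e^{\zeta(\epsilon-o(1))}>1$, so the root is eventually larger. This proves (\ref{heavylambda}).

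Since $u$ is integrable in $s$, dominated convergence gives
\begin{equation}
\int_0^s\lambda(s',\eta z)\,ds'\ \longrightarrow\ 2\eta r-r^2\,,\qquad r=\min(\sqrt s,\eta)\,.
\end{equation}
The left-hand side is convex in $\eta$, and the limit is continuously differentiable with derivative $2r$. Hence the derivatives converge too, locally uniformly in $\eta$. By (\ref{law}), and since $z/N=2m/M$, the derivative of the left-hand side is $2mB(s)/M$. Therefore
\[
mB(s)/M\ \longrightarrow\ \min(\sqrt s,\eta)\,.
\]
At $s=1$ this shows that fixing $mB/M=y<1$ forces $\eta\to y$. With $\sqrt s=M'/M$ we get the first formula in (\ref{heavyB}), and (\ref{heavylambda}) gives the second. Finally, $\theta b\to2y^2$ and $\Psi\to y^2$, so $I\to y^2$, which is (\ref{heavyS}).

Such a black hole radiates in the ordinary way and keeps its charge until it reaches
\begin{equation}
M_c(B)=mB\,.
\end{equation}
From then on its temperature is frozen, $\mu=m$, and essentially all of its remaining mass leaves as slow baryons. Energy conservation alone says that the release can begin no later than this. Result 3 says that it begins no earlier, and gives the cost in entropy. Here $B/N=2y/z$ is tiny, so (\ref{DG}) would suggest a negligible hair. In fact the entropy changes by a finite fraction, and $M_c$ exceeds $\sqrt B\,M_P$ by a factor of order $\sqrt{yz}$.

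So far we have relied on Hawking's statistics for the ensemble. One may ask whether a theory that violates (H) could conserve the charge with less hair. It cannot. Let ${\cal D}$ be the relative entropy of Alice's actual record with respect to the Hawking cascade. It measures the total evidence that she collects against the semi-classical prediction.

\medskip\noindent
{\bf Result 4.} {\it Assume only (K) and (C). For any black hole states with $B/N\to b=\Psi'(\theta)$,
\begin{equation}
{\cal D}\ \ge\ N\,I(b)-o(N)\,.
\label{optimal}
\end{equation}
If equality holds up to $o(N)$, the mean of every macroscopic observable $F$ tends to $F_\theta$.}
\medskip

Indeed, Jensen's inequality gives ${\cal D}\ge\langle Y\rangle-\ln E_H\,e^Y$, where the first average is taken in the actual state. By (C), $\langle Q\rangle=bN+o(N)$. Using (\ref{gen}) and (\ref{expand}), we find, for every small fixed $t$,
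\begin{equation}
\frac{\cal D}{N}\ \ge\ I(b)+t\,\big(\langle F\rangle-F_\theta\big)-C't^2-o(1)\,.
\end{equation}
The choice $t=0$ is (\ref{optimal}). If ${\cal D}/N\to I(b)$, the two signs of $t$ give $\limsup|\langle F\rangle-F_\theta|\le C'|t|$, and we let $t\to0$. In particular, for heavy baryons every charge-conserving evaporation has ${\cal D}\ge4\pi G_Nm^2B^2$ to leading order.

It remains to check that (\ref{optimal}) can be attained, and that (C) and (H) are compatible with unitarity and with the Bekenstein--Hawking entropy. We use the wave-packet basis, in which the records $\chi$ form a countable set and label orthonormal states of the radiation.

A mode with greybody factor $\Gamma\le1$ has mean occupation $\Gamma/(e^{\omega/T}\mp1)$, with a geometric distribution for bosons. In either statistics it holds $j$ quanta with probability at most $e^{-j\omega/T}$. Each step thus has probability at most $e^{-x}$, and each record has $P_H(\chi)\le e^{-N}$. Put
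\begin{equation}
p_B=P_H(Q=B)\,,\qquad D_B=\lfloor e^Np_B\rfloor\,.
\end{equation}
The numbers $D_BP_H(\chi)/p_B$, for records of charge $B$, then lie in $[0,1]$ and add up to the integer $D_B$. By Kadison's theorem \cite{kadison}, any sequence in $[0,1]$ with a finite integer sum is the diagonal of an orthogonal projection of that rank.

Take the range of this projection as the black hole sector $B$, and its inclusion into the radiation space as the evaporation map. This map is an isometry, it conserves the charge exactly, and it gives $P_B=P_H(\,\cdot\,|Q=B)$. Moreover,
\begin{equation}
0\le e^N-D\le\sum_B\min(1,e^Np_B)={\cal O}(N)\,,
\end{equation}
because (\ref{gen}) and Markov's inequality bound the probability of $|Q|>(\Psi(1)+2)N$ by $e^{-N}$ at large $N$. Both $P$ and $P_H$ dominate the measure $De^{-N}P$, whose total mass is $1-{\cal O}(Ne^{-N})$. They therefore differ by ${\cal O}(Ne^{-N})$ on every event, and (H) holds with $c=1$.

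In this construction ${\cal D}=-\ln p_B$ for the mixed state of a sector. By (\ref{lower}), with $\delta\to0$ slowly, there are charges with $B/N\to b$ and $-\ln p_B\le NI(b)+o(N)$. For $I(b)<1$ these sectors are non-empty, and they attain (\ref{optimal}). The construction is kinematical. It shows that the assumptions are consistent, but it does not provide a local theory of gravity.

We can now say where the folk theorem enters. It applies Hawking's calculation to each charge sector separately, and by (\ref{optimal}) this is incompatible with (C) at any nonzero $b$. Applied to the ensemble, the same calculation is compatible with charge conservation, and it fixes the hair. The charge also comes out on a schedule unrelated to Page's time for the retrieval of generic information \cite{page93}. It leaks from the start if its carriers are massless, and it waits until $M'=mB$ if they are heavy.

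Before closing, let us indicate the scales involved. For $10^{57}$ carriers with the nucleon mass, $mB$ is about a solar mass, whereas $\sqrt B\,M_P$ is about $10^{24}$\,g. This comparison treats the outgoing baryons as free and ignores anomalies. It also requires $M>mB$, since a lighter black hole cannot return its charge as free baryons at all, as noted for example in \cite{ky}.

We have not shown that nature has an exact global symmetry. Holography and replica wormholes give strong arguments that it does not \cite{noglobal}, and our results do not contest them. Nor have we derived (H) from a microscopic theory, and it would fail if typical black holes were stabilized by memory burden. What we have shown is that any theory which conserves the charge without highly charged remnants has at least the hair (\ref{optimal}). If the theory also agrees with Hawking on average, its hair is exactly the one given by (\ref{tilt}) and (\ref{law}).

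\end{document}
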